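\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Tail}{Tail}

\title{Continuity estimates and global well-posedness\\ for the fractional $p$-Laplacian with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what becomes of the Caffarelli--Vasseur theorem when the diffusion is a fractional $p$-Laplacian with a measurable kernel. For divergence-free drifts in the critical class, bounded solutions are continuous for every $p>1$. They satisfy a H\"older estimate if and only if $p\le2$. For $p>2$ the modulus of continuity is logarithmic, and we find its exponent up to the endpoint. We also prove that the quasi-geostrophic equation with dissipation $(-\Delta_p)^s$ is globally well posed for large Lipschitz data when $sp\ge1$ and $sp>p-2$. This includes the critical order $sp=1$ for all $1<p<3$.

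\smallskip\noindent
\textbf{Keywords:} fractional $p$-Laplacian, critical drift, De Giorgi iteration, quasi-geostrophic equation.

\noindent\textbf{MSC:} 35B65, 35R11, 35K92, 35Q35.
\end{abstract}

\section{Introduction}

This paper concerns the regularity of bounded solutions to the nonlinear drift-diffusion equation
\begin{equation}\label{eq}
\partial_t\theta+b\cdot\nabla\theta+\cL\theta=0\qquad\text{in }(0,T)\times\R^n .
\end{equation}
For $s\in(0,1)$ and $p>1$, the diffusion is
\[
\cL\theta(t,x)=P.V.\int_{\R^n}g\big(\theta(t,x)-\theta(t,y)\big)K(t,x,y)\dd y,\qquad g(z):=|z|^{p-2}z,
\]
where $K$ is measurable, symmetric in $x$ and $y$, and satisfies
\begin{equation}\label{K}
\Lambda^{-1}\le K(t,x,y)|x-y|^{n+\sigma}\le\Lambda,\qquad \sigma:=sp .
\end{equation}
When $K=\nu|x-y|^{-n-\sigma}$ with $\nu>0$, we write $\cL=\nu(-\Delta_p)^s$.

The main example is the active scalar equation on $\T^n=(\R/2\pi\mathbb Z)^n$,
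\begin{equation}\label{sqg}
\partial_t\theta+\cR\theta\cdot\nabla\theta+\nu(-\Delta_p)^s\theta=0,\qquad\theta(0)=\theta_0 .
\end{equation}
Here either $n\ge2$ and $\cR$ is a divergence-free Fourier multiplier of order zero, or $n=1$ and $\cR\theta=\theta$. The first case contains the surface quasi-geostrophic (SQG) equation, $\cR=\nabla^\perp(-\Delta)^{-1/2}$, and the incompressible porous media equation. The second case is the Burgers equation. The order $\sigma=1$ is critical, since \eqref{sqg} is then invariant under $\theta\mapsto\theta(\lambda t,\lambda x)$.

\medskip
\emph{For linear diffusions}, that is, for $p=2$, the theory is well developed. Caffarelli and Vasseur \cite{CV} proved H\"older continuity for $\sigma=1$ and divergence-free drifts in $L^\infty_t{\rm BMO}_x$, and deduced global regularity for the critical SQG equation. Kiselev, Nazarov and Volberg \cite{KNV} obtained global regularity independently, by constructing a modulus of continuity which the flow preserves. Other proofs are in \cite{KN,CoV}, and the Burgers equation is treated in \cite{KNS}. For $\sigma<1$ the critical class of drifts is $L^\infty_tC_x^{1-\sigma}$ \cite{CW,Sil}, and below it continuity can be lost \cite{SVZ}. We refer to \cite{MM,NST} for measurable kernels and to \cite{DS} for $\sigma>1$.

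\emph{For nonlinear diffusions}, the known results concern the case $b=0$. The elliptic De Giorgi theory is due to Di Castro, Kuusi and Palatucci \cite{DKP}. Parabolic H\"older estimates for all $p>1$ are proved in \cite{APT,Liao}; see also \cite{KWZ}. For the model kernel, the elliptic Lipschitz estimates of \cite{BT} have been followed by parabolic $C^{1,\alpha}$ estimates for $2<p<2/(1-s)$ \cite{GJS}. Degenerate second order diffusions with rough drifts are studied in \cite{KZ,HZ}. We know of no counterpart of \cite{CV} or \cite{KNV} for any $p\ne2$.

\medskip
The difficulty is that, for $p\neq2$, the balance between transport and diffusion depends on the amplitude of the solution. De Giorgi's method works with truncations of small height. The usual remedy for the lack of homogeneity is to adapt the length of the cylinders to that height \cite{DiB}. For $p>2$ these cylinders are so long that a critical drift dominates the diffusion on them.

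We use two long-range quantities. The first is the tail of \cite{DKP}, and the second measures the oscillation of a function at all scales above $r$:
\[
\Tail(w;r):=\Big(r^\sigma\!\int_{\R^n\setminus B_r}\frac{|w|^{p-1}}{|y|^{n+\sigma}}\dd y\Big)^{\frac1{p-1}},\qquad
\Osc(\theta;x,r):=r^\sigma\!\int_r^\infty\osc_{B_\rho(x)}\theta\,\frac{{\rm d}\rho}{\rho^{1+\sigma}} .
\]
Let $\sigma\le1$ and $\mu\in[0,1]$, and let $(f)_B$ denote the mean of $f$ on $B$. We assume that $\operatorname{div}b=0$ and that for each $m\in[1,\infty)$ there is $\Gamma_m$ such that, for a.e. $t$ and every ball $B=B_r(x)$,
\begin{equation}\label{D}
\big(|b(t)-(b(t))_B|^m\big)_B^{1/m}\le\Gamma_m\,r^{1-\sigma}\Osc(\theta(t);x,r)^\mu .
\end{equation}
For $\mu=0$ this says that $b(t)$ is bounded in BMO if $\sigma=1$, and in the $C^{1-\sigma}$ seminorm if $\sigma<1$. The drift $b=\cR\theta$ satisfies \eqref{D} with $\sigma=\mu=1$, by Lemma \ref{lem:R}.

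Our first result holds for suitable solutions. As in \cite{CV}, these are functions which satisfy the energy inequalities for truncations; see Definition \ref{def:suit}.

\begin{theorem}[\textbf{Continuity estimates}]\label{thm:cont}
Let $n\ge2$, $p>1$, $sp\le1$ and $\mu\in[0,1]$. Let $\theta$ be a suitable solution to \eqref{eq} with $|\theta|\le M$, and assume \eqref{K} and \eqref{D}. Then $\theta$ is continuous in $(0,T]\times\R^n$. Moreover, the following holds for $1\le t\le T$ and $0<|x-y|\le1$.
\begin{enumerate}
\item[\rm(i)] If $p\le2+\mu$, then $|\theta(t,x)-\theta(t,y)|\le c|x-y|^\alpha$ for some $\alpha\in(0,1)$.
\item[\rm(ii)] If $p>2+\mu$ and $0<\gamma<\frac1{p-2-\mu}$, then $|\theta(t,x)-\theta(t,y)|\le c\big(\log\frac{e}{|x-y|}\big)^{-\gamma}$.
\end{enumerate}
The constants depend only on $n,s,p,\Lambda,\mu,M$, on $\gamma$ in {\rm(ii)}, and on one of the $\Gamma_m$.
\end{theorem}

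Neither the threshold $2+\mu$ nor the bound on $\gamma$ can be raised.

\begin{theorem}[\textbf{Optimality}]\label{thm:opt}
Let $n\ge2$, $sp\le1$, $\mu\in[0,1]$, $p>2+\mu$ and $\cL=(-\Delta_p)^s$. There are $\Gamma,c>0$ with the following property. For each small $\varrho>0$ there exist $T\ge1$, a smooth divergence-free drift, and a suitable solution with $|\theta|\le1$, such that \eqref{D} holds with $\Gamma_m=\Gamma$ for all $m$, and
\[
\theta(T,\varrho e_1)-\theta(T,-\varrho e_1)\ge c\,|\log\varrho|^{-\frac1{p-2-\mu}} .
\]
\end{theorem}

For the active scalar equation we obtain Lipschitz bounds, which are enough for uniqueness.

\begin{theorem}[\textbf{Global well-posedness}]\label{thm:gwp}
Let $sp\ge1$ and $sp>p-2$. For every $\nu>0$ and $\theta_0\in W^{1,\infty}(\T^n)$, problem \eqref{sqg} has a unique global Lipschitz solution, and
\begin{equation}\label{lip}
\sup_{t>0}\|\nabla\theta(t)\|_\infty\le c\,\big(1+\|\nabla\theta_0\|_\infty\big),
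\end{equation}
where $c$ depends only on $n,s,p,\nu,\cR$ and an upper bound for $\|\theta_0\|_\infty$. If $sp<\max\{1,p-2\}$, this statement is false for the Burgers equation.
\end{theorem}

At the critical order, Theorem \ref{thm:cont} lets us drop the regularity of the datum.

\begin{theorem}[\textbf{Critical smoothing}]\label{thm:smooth}
Let $n\ge2$, $sp=1$ and $1<p<3$. The solution of Theorem \ref{thm:gwp} satisfies
\begin{equation}\label{smooth}
\|\nabla\theta(t)\|_\infty\le c/t\qquad\text{for all }t>0,
\end{equation}
with $c$ depending on the same quantities. For every $\theta_0\in L^\infty(\T^n)$ there is a global solution which satisfies \eqref{smooth} and attains its datum in $L^2$.
\end{theorem}

When $sp=1$, the linearization of $(-\Delta_p)^s$ at a nonconstant affine function has order $3-p$. Thus the SQG equation is globally well posed under dissipations whose linearized order is arbitrarily small.

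\medskip
Theorem \ref{thm:cont} rests on two estimates. The first is the Caccioppoli inequality of \cite{DKP}, with the drift added. We keep on its left-hand side the product term used in \cite{CCV,Coz,Liao}.

\begin{lemma}[\textbf{Caccioppoli inequality with tail and drift}]\label{lem:cacc}
Let $\theta$ be a suitable solution on $[t_1,t_2]$, let $k\in\R$, and set $w=(\theta-k)_+$ and $\bar w=(k-\theta)_+$. Let $\rho\in[\frac12,1]$ and $L\ge4$. Let $\chi(t)$ and $\phi(x)$ be Lipschitz functions with values in $[0,1]$, with $|\nabla\phi|\le L$ and $\phi=0$ outside $B_{\rho-1/L}$. Then, with $c=c(n,s,p,\Lambda)$,
\begin{align*}
&\Big[\chi\int w^2\phi^p\dd x\Big]_{t_1}^{t_2}
+\frac1c\int_{t_1}^{t_2}\chi\Big([w\phi]^p_{W^{s,p}(B_\rho)}+\int w\phi^p\dd x\int_{B_\rho}\bar w^{p-1}\dd y\Big)\dd t\\
&\qquad\le c\int_{t_1}^{t_2}\!\!\int_{B_\rho}\Big(w^2\big(|\chi'|+L|b|\big)+L^pw^p+L^{n+\sigma}w\,\Tail(w(t);\rho)^{p-1}\Big)\dd x\dd t .
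\end{align*}
\end{lemma}

The second estimate is the main step. Throughout, we set
\[
\kappa:=s/2,\qquad p_1:=\min\{1,p-1\},\qquad p_2:=\max\{1,p-1\}.
\]

\begin{lemma}[\textbf{Oscillation Lemma}]\label{lem:osc}
Let $N>1/p_1$. There are $m\ge2n/\sigma$ and $c_1,c_2\in(0,\frac1{16}]$, depending only on $n,s,p,\Lambda,N$, with the following property. Let $G\ge1$, $\tau=c_1/G$ and $\e=c_2G^{-N}$. Let $\theta$ be a suitable solution on $[-1,0]$ such that
\begin{equation}\label{H}
|\theta(t,x)|\le1+\e(|x|^\kappa-1)_+,\qquad\|b(t)\|_{L^m(B_1)}\le G .
\end{equation}
Then one of the functions $\theta$ and $-\theta$ is at most $1-\e$ a.e. in $[-\tau/2,0]\times B_{1/2}$.
\end{lemma}

In its proof the cylinders are not adapted to the height $\e$ of the truncations. The Sobolev inequality gives a superlinear recursion for the level sets, whose constant is a negative power of $\e$. The product term gives an almost linear recursion, whose constant is a positive power of $\e$. A geometric mean of the two is superlinear and has a small constant. A single iteration then covers all $p>1$, and it gives the dependence on $G$ needed for the range of $\gamma$ in Theorem \ref{thm:cont}.

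\medskip
Some cases are not settled here.

$\bullet$ We do not know whether Theorem \ref{thm:cont}(ii) holds for $\gamma=1/(p-2-\mu)$.

$\bullet$ Theorem \ref{thm:gwp} leaves out the line $sp=p-2\ge1$. At its endpoint $p=3$, $sp=1$ we prove only H\"older continuity.

$\bullet$ Our counterexamples use prescribed drifts or the Burgers equation. They do not show loss of regularity for the SQG equation itself.

\medskip
\emph{Plan of the paper.} Section \ref{sec:pre} contains the notions of solution and an approximation scheme. Lemmas \ref{lem:cacc} and \ref{lem:osc} are proved in Sections \ref{sec:cacc} and \ref{sec:osc}, and Theorems \ref{thm:cont} and \ref{thm:opt} in Section \ref{sec:cont}. The last two sections treat the active scalar equation.

\section{Preliminaries}\label{sec:pre}

The letters $c$ and $C$ denote positive constants which may change between occurrences. Functions on $\T^n$ are identified with periodic functions on $\R^n$.

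\subsection{Notions of solution}
The form associated with $\cL$ is
\[
\cE_t(\theta,\psi):=\frac12\iint g\big(\theta(x)-\theta(y)\big)\big(\psi(x)-\psi(y)\big)K(t,x,y)\dd x\dd y .
\]

\begin{definition}\label{def:suit}
Let $b\in L^\infty(0,T;L^1_{\rm loc})$ be divergence free. A bounded function $\theta$ in $C([0,T];L^2_{\rm loc})\cap L^p(0,T;W^{s,p}_{\rm loc})$ is a \emph{suitable solution} to \eqref{eq} if
\begin{equation}\label{suit}
\frac12\Big[\int w^2\psi\dd x\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_t(\pm\theta,w\psi)\dd t
\le\frac12\int_{t_1}^{t_2}\!\!\int w^2(\partial_t\psi+b\cdot\nabla\psi)\dd x\dd t
\end{equation}
for $w=(\pm\theta-k)_+$, all $k\in\R$, all $0\le t_1<t_2\le T$, and all Lipschitz $\psi\ge0$ with compact support in $[0,T]\times\R^n$.
\end{definition}

By continuity in $L^2_{\rm loc}$, a bound which holds a.e. in a cylinder holds a.e. on each of its time slices. The class of suitable solutions is invariant under
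\begin{equation}\label{scale}
\tilde\theta(t,x)=\frac{\theta\big(t_0+St,\,X(t_0+St)+rx\big)-h}{A},\qquad
\tilde b=\frac Sr\,(b-\dot X),\qquad S=A^{2-p}r^\sigma ,
\end{equation}
where $A,r>0$, $h\in\R$, and $X$ is a Lipschitz path. The new kernel satisfies \eqref{K} with the same $\Lambda$. If $A=1$ and $X=0$, then \eqref{D} is preserved as well.

A \emph{Lipschitz solution} is a function $\theta\in C([0,T]\times\T^n)\cap L^\infty(0,T;W^{1,\infty})$ which solves \eqref{eq} in distributions, with $b$ bounded and $\cL\theta$ defined by $\cE_t$. Its time derivative is bounded in the dual of $W^{s,p}(\T^n)$, so the usual chain rule applies. In particular, a Lipschitz solution is suitable if $\operatorname{div}b=0$.

\subsection{The velocity law}
For $n\ge2$ we assume that $\cR$ maps real functions to real divergence-free fields of mean zero, and that its symbol is smooth away from the origin and homogeneous of degree zero. Then $\cR$ is the sum of a multiple of the identity and a singular integral with a smooth kernel, homogeneous of degree $-n$.

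\begin{lemma}\label{lem:R}
Let $\theta$ be bounded and periodic, and let $b=\cR\theta$. The following holds with constants independent of the period.
\begin{enumerate}
\item[\rm(i)] Condition \eqref{D} holds with $\sigma=\mu=1$.
\item[\rm(ii)] If $\theta$ has a concave modulus of continuity $\omega$, and $\xi=|x-y|$, then
\[
|b(x)-b(y)|\le A_0\,\Omega_\omega(\xi),\qquad
\Omega_\omega(\xi):=\int_0^\xi\frac{\omega(r)}r\dd r+\xi\int_\xi^\infty\frac{\omega(r)}{r^2}\dd r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is the classical estimate recalled in \cite[Appendix]{KNV}. For (i), split $f=\theta-(\theta)_{B_r(x)}$ into its parts inside and outside $B_{2r}(x)$. Since $\cR$ is bounded on $L^m$ for $1<m<\infty$, the first part contributes at most $c\osc_{B_{2r}(x)}\theta$. The image of the second part oscillates on $B_r(x)$ by at most $cr\int_{|z-x|>2r}|f(z)||z-x|^{-n-1}\dd z$. Both quantities are at most $c\Osc(\theta;x,r)$.
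\end{proof}

\subsection{An approximation scheme}
For $\eta\in(0,1)$, let $g_\eta$ be the convolution of $g$ with an even nonnegative mollifier supported in $[-\eta^2,\eta^2]$. It is smooth, odd and nondecreasing. Consider on $\T^n$ the equation
\begin{equation}\label{app}
\partial_t\theta+b\cdot\nabla\theta+\cL^\eta\theta=\e\Delta\theta,\qquad
\cL^\eta\theta(x):=\nu\int_{|h|>\eta}\frac{g_\eta(\theta(x)-\theta(x+h))}{|h|^{n+\sigma}}\dd h .
\end{equation}
The datum is the mollification at scale $\e$ of $\theta_0\in W^{1,\infty}$. The drift is either $\cR\theta$ or a given smooth divergence-free field.

This is a semilinear heat equation with a smooth nonlinearity, so it has a maximal smooth solution. By the maximum principle, its values lie between $\min\theta_0$ and $\max\theta_0$. It exists as long as $\nabla\theta$ stays bounded, because $b$ and $\cL^\eta\theta$ are then bounded in $C^{1/2}$ and Schauder estimates apply.

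\begin{lemma}\label{lem:app}
For $\cL=\nu(-\Delta_p)^s$ and these drifts, there is at most one Lipschitz solution with datum $\theta_0$. If the gradients of the solutions to \eqref{app} are uniformly bounded on $[0,T]$ along a sequence $\e,\eta\to0$, then these solutions converge uniformly to a Lipschitz solution.
\end{lemma}

\begin{proof}
Let $w=\theta_1-\theta_2$ be the difference of two solutions, and test with $w$. The diffusion contributes with a good sign because $g$ is monotone. Since $\cR$ is bounded on $L^2$, and the divergence of the drift is either zero or $\partial_x\theta_1$, we get
\[
\frac{\rm d}{{\rm d}t}\|w\|_2^2\le c\big(\|\nabla\theta_1\|_\infty+\|\nabla\theta_2\|_\infty\big)\|w\|_2^2 .
\]
Hence $w=0$.

Under the gradient bound, $|g_\eta(\theta(x)-\theta(x+h))|\le C\min\{1,|h|\}^{p-1}$ for $|h|>\eta$. For a smooth test function $\psi$, the integrand in the weak form of $\cL^\eta\theta$ is therefore bounded by $C\min\{1,|h|\}^p|h|^{-n-\sigma}$. This is integrable because $\sigma<p$. Thus $\frac{\rm d}{{\rm d}t}\int\theta\psi$ is bounded, which together with the gradient bound gives equicontinuity. Along a subsequence, $\theta$ and $b$ converge uniformly and $\nabla\theta$ converges weakly-$*$. The diffusion passes to the limit by dominated convergence. By uniqueness the whole sequence converges.
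\end{proof}

For a given smooth drift, differentiating \eqref{app} and using the maximum principle gives $\|\nabla\theta(t)\|_\infty\le\|\nabla\theta_0\|_\infty\exp\int_0^t\|\nabla b\|_\infty$. So the Lipschitz solution exists in that case.

\section{Proof of the Caccioppoli inequality}\label{sec:cacc}

\begin{proof}[Proof of Lemma \ref{lem:cacc}]
We take $\psi=\chi\phi^p$ in \eqref{suit}. The right-hand side is at most $c\iint_{B_\rho} w^2(|\chi'|+L|b|)$. It remains to bound from below
\[
I(x,y):=g\big(\theta(x)-\theta(y)\big)\big((w\phi^p)(x)-(w\phi^p)(y)\big).
\]
Let $x,y\in B_\rho$. By symmetry we may assume $\theta(x)\ge\theta(y)$. We claim that
\begin{equation}\label{pt}
I(x,y)\ge\frac1c\big|(w\phi)(x)-(w\phi)(y)\big|^p+\frac12(w\phi^p)(x)\,\bar w(y)^{p-1}-c\,w(x)^p|\phi(x)-\phi(y)|^p .
\end{equation}
If $\theta(x)\le k$, all terms vanish. If $\theta(y)\le k<\theta(x)$, then
\[
I=\big(w(x)+\bar w(y)\big)^{p-1}(w\phi^p)(x)\ge\tfrac12\big(w(x)^{p-1}+\bar w(y)^{p-1}\big)(w\phi^p)(x),
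\]
which gives \eqref{pt}. If $\theta(y)>k$, then $\bar w(y)=0$. Put $v=w(x)-w(y)$ and $\Phi=\max\{\phi(x),\phi(y)\}$. Young's inequality gives
\[
I\ge v^{p-1}\big(v\Phi^p-p\,w(x)\Phi^{p-1}|\phi(x)-\phi(y)|\big)\ge\tfrac12(v\Phi)^p-c\,w(x)^p|\phi(x)-\phi(y)|^p .
\]
Since $|(w\phi)(x)-(w\phi)(y)|\le v\Phi+w(x)|\phi(x)-\phi(y)|$, the claim follows.

We integrate \eqref{pt} against $K$. The last term contributes at most $cL^p\int_{B_\rho}w^p$, because $\sigma<p$. For the middle term we use that $K\ge1/c$ on $B_\rho\times B_\rho$.

Finally, let $\phi(x)\neq0$ and $y\notin B_\rho$. Then $I(x,y)\ge-w(x)w(y)^{p-1}$ and $|x-y|\ge|y|/L$. These pairs produce the tail term.
\end{proof}

\section{Proof of the Oscillation Lemma}\label{sec:osc}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Since $\kappa(p-1)<\sigma$, the function $1+|x|^\kappa$ has a finite tail.

\smallskip\noindent
\emph{Step 1: a measure estimate at all times.} Let $\phi=(1-2|x|)_+$. In $B_1$ we have $(1+\theta)^2+(1-\theta)^2\le4$. Replacing $\theta$ by $-\theta$ if necessary, we may assume that
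\[
\int(1+\theta(-\tau))^2\phi^p\le2\int\phi^p .
\]
Apply Lemma \ref{lem:cacc} with $k=-1$, $\rho=1$, $L=4$ and $\chi=1$. For $c_1$ small and $t\in[-\tau,0]$, it gives
\[
\int(1+\theta(t))^2\phi^p\le2\int\phi^p+cG\tau\le\frac52\int\phi^p .
\]
We have $(1+\theta)^2>3$ where $\theta>3/4$. Hence
\begin{equation}\label{meas}
\big|\{\theta(t)\le3/4\}\cap B_{1/2}\big|\ge\frac16\int\phi^p\qquad\text{for all }t\in[-\tau,0].
\end{equation}

\noindent
\emph{Step 2: two recursions.} For $j\ge0$ set
\[
k_j=1-\e-2^{-j}\e,\qquad\rho_j=\tfrac12+2^{-j-1},\qquad t_j=-\tau\rho_j,
\]
\[
A_j(t)=\{\theta(t)>k_j\}\cap B_{\rho_j},\qquad a_j=\int_{t_j}^0|A_j(t)|\dd t\le|B_1| .
\]
We apply Lemma \ref{lem:cacc} on $[t_j,t]$, for $t\le0$, with $k=k_j$, $\rho=\rho_j$ and $L=2^{j+3}$. We take $\phi=1$ on $B_{\rho_{j+1}}$. We take $\chi(t_j)=0$, $\chi=1$ on $[t_{j+1},0]$ and $|\chi'|\le c2^jG$.

By \eqref{H}, $w\le2\e$ in $B_1$ and $\Tail(w;\rho_j)\le c\e$. Using H\"older's inequality for the drift, we find that the right-hand side in Lemma \ref{lem:cacc} is at most
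\[
C^{j+1}\big(\e^2Ga_j+\e^2Ga_j^{1-1/m}+\e^pa_j\big)\le R_j:=C^{j+1}G\,\e^{1+p_1}a_j^{1-1/m}.
\]
On $A_{j+1}(t)$ we have $\phi=1$ and $w\ge2^{-j-1}\e$.

Since $k_j\ge7/8$, estimate \eqref{meas} gives $\int_{B_{\rho_j}}\bar w^{p-1}\ge1/c$ at all times. So the product term yields $2^{-j}\e a_{j+1}\le cR_j$, that is,
\begin{equation}\label{rec1}
a_{j+1}\le C^{j+1}G\,\e^{p_1}a_j^{1-1/m}.
\end{equation}

Next we use the embedding $W^{s,p}(B_\rho)\subset L^{np/(n-s)}(B_\rho)$, whose constant is uniform for $\rho\in[\frac12,1]$; see \cite{DPV}. The other two terms on the left-hand side in Lemma \ref{lem:cacc}, together with $\iint(w\phi)^p\le cR_j$, give
\[
\sup_{t_{j+1}\le t\le0}|A_{j+1}(t)|\le C^{j+1}\e^{-2}R_j,\qquad
\int_{t_{j+1}}^0|A_{j+1}(t)|^{1-s/n}\dd t\le C^{j+1}\e^{-p}R_j .
\]
We raise the first inequality to the power $s/n$ and multiply by the second. Since $\e\le1\le G$, we get
\begin{equation}\label{rec2}
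a_{j+1}\le C^{j+1}G^2\e^{-p-2}a_j^{(1+s/n)(1-1/m)} .
\end{equation}

\noindent
\emph{Step 3: interpolation.} Since $Np_1>1$, we can fix $\vartheta\in(0,1)$ so small that
\[
q:=(1-\vartheta)p_1-\vartheta(p+2)\ge(1+\vartheta)/N .
\]
Then we fix $m\ge2n/\sigma$ so large that $1+\beta:=(1+\vartheta s/n)(1-1/m)>1$. Raise \eqref{rec1} to the power $1-\vartheta$ and \eqref{rec2} to the power $\vartheta$, and multiply:
\[
a_{j+1}\le C^{j+1}G^{1+\vartheta}\e^q\,a_j^{1+\beta}\le C^{j+1}(G^N\e)^q\,a_j^{1+\beta}=c_2^q\,C^{j+1}a_j^{1+\beta}.
\]
We may assume $C>1$. Choose $c_2$ so that $c_2^qC^{1+1/\beta}|B_1|^\beta\le1$. By induction, $a_j\le|B_1|C^{-j/\beta}$. Hence $a_j\to0$, and $\theta\le1-\e$ a.e. in $[-\tau/2,0]\times B_{1/2}$.
\end{proof}

\section{Proof of the continuity estimates and of their optimality}\label{sec:cont}

We iterate Lemma \ref{lem:osc} in cylinders which follow the mean drift, as in \cite{CV}. The ratio between consecutive radii is allowed to shrink with the oscillation.

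\begin{proof}[Proof of Theorem \ref{thm:cont}]
Put $d=(p-2-\mu)_+$. If $d=0$, let $N=2/p_1$. If $d>0$, then $p_1=1$, and we choose $N>1$ with $\gamma<1/(dN)$. Let $m,c_1,c_2$ be given by Lemma \ref{lem:osc}.

\smallskip\noindent
\emph{Step 1: the scales.} Let $M_0=M$, and fix $r_0\in(0,1]$ with $M^{2-p}r_0^\sigma\le1$. For constants $G_0\ge1$ and $c_3\in(0,\frac14)$ chosen below, define
\[
G_k=G_0(M_0/M_k)^d,\qquad\e_k=c_2G_k^{-N},\qquad M_{k+1}=(1-\e_k/2)M_k,
\]
\[
\lambda_k=c_3G_k^{-2/\sigma},\qquad r_{k+1}=\lambda_kr_k,\qquad S_k=M_k^{2-p}r_k^\sigma .
\]
Then $\e_{k+1}\ge2^{-dN}\e_k$. For $c_3$ small we also have
\begin{equation}\label{times}
S_{k+1}/S_k\le2^p\lambda_k^\sigma\le c_1/(2G_k).
\end{equation}

Fix $t_0\in[1,T]$ and $x_0\in\R^n$. The field $x\mapsto(b(t))_{B_{r_k}(x)}$ is continuous, and by \eqref{D} it grows at most linearly, uniformly in $t$. Carath\'eodory's theorem gives a Lipschitz path $X_k$ on $[t_0-S_k,t_0]$ with
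\[
\dot X_k=(b(t))_{B_{r_k}(X_k)},\qquad X_k(t_0)=x_0 .
\]
Let $\theta_k$ and $b_k$ be given by \eqref{scale} with $A=M_k$, $r=r_k$, $X=X_k$ and $h=h_k$. We claim that the numbers $h_k$ can be chosen so that
\begin{equation}\label{Hk}
|\theta_k(t,x)|\le1+\e_k(|x|^\kappa-1)_+\qquad\text{in }[-1,0]\times\R^n .
\end{equation}
For $k=0$ this holds with $h_0=0$.

\smallskip\noindent
\emph{Step 2: the induction.} Assume \eqref{Hk}. Since $\kappa<\sigma$, we have $\Osc(\theta(t);X_k(t),r_k)\le cM_k$ on $[t_0-S_k,t_0]$. By \eqref{D},
\[
\|b_k(t)\|_{L^m(B_1)}\le c\,\Gamma_mM_k^{2+\mu-p}\le G_k,
\]
if we choose $G_0=1+c\,\Gamma_mM^{2+\mu-p}$. So Lemma \ref{lem:osc} applies. The two alternatives are symmetric, and we suppose that
\begin{equation}\label{gain}
-1\le\theta_k\le1-\e_k\qquad\text{in }[-c_1/(2G_k),0]\times B_{1/2}.
\end{equation}

Let $Y(t)=r_k^{-1}(X_{k+1}-X_k)(t_0+S_kt)$ for $-S_{k+1}/S_k\le t\le0$. Then $Y(0)=0$ and $\dot Y=(b_k)_{B_{\lambda_k}(Y)}$. As long as $|Y|\le1/2$, H\"older's inequality gives
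\[
|\dot Y|\le c\lambda_k^{-n/m}G_k\le c\lambda_k^{-\sigma/2}G_k .
\]
By \eqref{times}, $|Y|\le c\lambda_k^{\sigma/2}G_k=c\,c_3^{\sigma/2}\le1/4$ on the whole interval, provided $c_3$ is small.

Set $h_{k+1}=h_k-\e_kM_k/2$. With $t'=tS_{k+1}/S_k$, we have
\[
\theta_{k+1}(t,x)=\frac{\theta_k\big(t',Y(t')+\lambda_kx\big)+\e_k/2}{1-\e_k/2}.
\]
If $4\lambda_k|x|<1$, then \eqref{times} and \eqref{gain} give $|\theta_{k+1}|\le1$. If $4\lambda_k|x|\ge1$, then $|Y+\lambda_kx|\le2\lambda_k|x|$, and \eqref{Hk} gives
\[
|\theta_{k+1}|\le1+\frac{\e_k+\e_k(2\lambda_k|x|)^\kappa}{1-\e_k/2}\le1+4\e_k(4\lambda_k)^\kappa|x|^\kappa .
\]
Our last requirement on $c_3$ is $8(4c_3)^\kappa\le2^{-dN}$. In the second region we then have $|x|^\kappa\ge2$, and the last expression is at most $1+\frac12\e_{k+1}|x|^\kappa\le1+\e_{k+1}(|x|^\kappa-1)$. This proves \eqref{Hk} for $k+1$.

\smallskip\noindent
\emph{Step 3: the modulus.} Taking $t=0$ in \eqref{Hk}, we obtain
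\[
\osc_{B_{r_k}(x_0)}\theta(t_0)\le2M_k\qquad\text{for all }k .
\]
If $d=0$, both $M_k$ and $r_k$ are geometric sequences, and (i) follows.

If $d>0$, then $\e_{k+1}=\e_k(1-\e_k/2)^{dN}$. So $\e_{k+1}^{-1}-\e_k^{-1}$ lies between two positive constants, and $\e_k$ is comparable to $(k+2)^{-1}$. It follows that
\[
M_k\le C(k+2)^{-\frac1{dN}},\qquad G_k\le C(k+2)^{\frac1N},\qquad\log\frac e{r_{k+1}}\le C(k+2)\log(k+2).
\]
Since $\gamma<1/(dN)$, we get $M_k\le C(\log(e/r))^{-\gamma}$ for $r_{k+1}<r\le r_k$. This gives (ii).

By scaling, corresponding estimates hold at all positive times. Together with continuity in $L^2_{\rm loc}$, they give continuity in $(0,T]\times\R^n$.
\end{proof}

For the optimality we drive two shrinking bumps towards each other, following the idea of Silvestre, Vicol and Zlato\v s \cite{SVZ}. Here the drift is critical, and it is the small amplitude that weakens the diffusion.

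\begin{proof}[Proof of Theorem \ref{thm:opt}]
Choose $\psi\in C_c^\infty(B_2)$ with $\psi=\pm x_2$ on $B_{1/2}(\pm e_1)$, and set $b_0=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. This field is divergence free and equals $\pm e_1$ on $B_{1/2}(\pm e_1)$. Let $f\in C_c^\infty(B_{1/2})$ be radial and nonincreasing, with $f(0)=1$. For $\e\in(0,1]$ define
\[
r(t)=\big(1-\tfrac12\e^\mu t\big)^{1/\sigma},\qquad b(t,x)=\dot r\,b_0(x/r),\qquad f_\pm(t,x)=f(x/r\mp e_1),
\]
and extend $b$ and $f_\pm$ periodically. Define $T$ by $r(T)=\varrho$. Then $T\ge1$ if $\varrho^\sigma\le1/2$. Let $\theta$ be the Lipschitz solution on $[0,T]$ with datum $\e(f_+-f_-)(0)$. It satisfies $|\theta|\le\e$.

With $y=x/r\mp e_1$ we compute
\[
(\partial_t+b\cdot\nabla)f_\pm=-\frac{\dot r}r\,y\cdot\nabla f(y)\le0 .
\]
Since $p-1>1\ge\sigma$, we also have
\[
|\cL(2\e f_\pm)|\le C\e^{p-1}\int\frac{\min\{1,|h|/r\}^{p-1}}{|h|^{n+\sigma}}\dd h\le C\e^{p-1}r^{-\sigma}=C_1\e^{p-1-\mu}\frac{|\dot r|}r .
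\]
Put $E(t)=C_1\e^{p-1-\mu}\log(1/r(t))$. Then $v=\e(2f_+-1)-E$ is a subsolution. Moreover $v(0)\le\theta(0)$, because $f_++f_-\le1$. Testing with $(v-\theta)_+$ gives $v\le\theta$. In the same way, $\theta\le\e(1-2f_-)+E$.

Choose $\e=(2C_1|\log\varrho|)^{-1/(p-2-\mu)}$, so that $E\le\e/2$ on $[0,T]$. Then
\begin{equation}\label{sep}
\theta(t,r(t)e_1)-\theta(t,-r(t)e_1)\ge\e\qquad\text{for }0\le t\le T .
\end{equation}
At $t=T$ this is the asserted lower bound.

It remains to check \eqref{D} on a ball $B_R(x)$ which meets the support of $b(t)$. By \eqref{sep}, $\osc_{B_\rho(x)}\theta\ge\e$ for $\rho>R+3r$. Hence $\Osc(\theta;x,R)\ge c\,\e\min\{1,R/r\}^\sigma$. Since $\sigma\le1$ and $\mu\le1$,
\[
\osc_{B_R(x)}b\le C\e^\mu r^{1-\sigma}\min\{1,R/r\}\le C\e^\mu R^{1-\sigma}\min\{1,R/r\}^{\sigma}\le\Gamma R^{1-\sigma}\Osc(\theta;x,R)^\mu .\qedhere
\]
\end{proof}

\section{Proof of the global well-posedness}\label{sec:gwp}

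We use the method of moduli of continuity of \cite{KNV}. Its lower bound for the dissipation relies on linearity, and we first give a replacement. For a concave increasing $\omega$ with $\omega(0)=0$, set
\[
\Theta(\zeta):=2\omega(\zeta)-\omega(2\zeta)\ge0,\qquad
D_\omega(\zeta):=c_0\nu\,\frac{\omega(\zeta)^{p-1}}{\zeta^\sigma}\Big(\frac{\Theta(\zeta)}{\omega(\zeta)}\Big)^{p_2},
\]
where $c_0=c_0(n,s,p)>0$ is fixed by the next lemma. The same second difference $\Theta$ appears in couplings of L\'evy processes \cite{LW}.

\begin{lemma}\label{lem:diss}
Let $a\ge0$, and let $\theta$ be bounded, with $|\theta(x')-\theta(y')|\le\omega(|x'-y'|+a)$ for all $x',y'$. Suppose that $\theta(x)-\theta(y)=\omega(\zeta)$, where $\xi=|x-y|>0$ and $\zeta=\xi+a$. Then $\cL^\eta\theta(x)-\cL^\eta\theta(y)\ge0$. If moreover $\eta\le\xi$ and $\eta^2\le\omega(\zeta)$, then
\[
\cL^\eta\theta(x)-\cL^\eta\theta(y)\ge D_\omega(\zeta).
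\]
\end{lemma}

\begin{proof}
Let $P(h)=\theta(x)-\theta(x+h)$ and $Q(h)=\theta(y)-\theta(y+h)$. Then
\[
J(h):=P(h)-Q(h)=\omega(\zeta)-\big(\theta(x+h)-\theta(y+h)\big)\ge0 .
\]
So $g_\eta(P)-g_\eta(Q)\ge0$ for every $h$, which proves the first claim.

With $z=x-y$, the following sum telescopes:
\[
J(h)+J(h+z)=2\omega(\zeta)-\big(\theta(y+h+2z)-\theta(y+h)\big)\ge\Theta(\zeta).
\]
We use this for $2\xi<|h|<3\xi$. It shows that $J\ge\Theta(\zeta)/2$ on a subset of $\{\xi<|h|<4\xi\}$ of measure at least $c\,\xi^n$. On that subset $|P|,|Q|\le4\omega(\zeta)$, by concavity.

If $Q'\le P'$ and $|P'|,|Q'|\le5\omega(\zeta)$, then
\[
g(P')-g(Q')\ge
\begin{cases}2^{2-p}(P'-Q')^{p-1}&\text{for }p\ge2,\\
(p-1)(5\omega(\zeta))^{p-2}(P'-Q')&\text{for }p<2.\end{cases}
\]
Since $\eta^2\le\omega(\zeta)$, averaging over translations gives the same bounds for $g_\eta(P)-g_\eta(Q)$. We integrate over the subset above and use $\xi^{-\sigma}\ge\zeta^{-\sigma}$.
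\end{proof}

The next lemma adapts the modulus of \cite{KNV}.

\begin{lemma}\label{lem:mod}
Let $\sigma\ge1$, $\sigma>p-2$ and $A,M\ge1$. There are $\delta,\ell_0\in(0,1]$, $\beta\in(0,1)$, $c_4>0$, and a concave, increasing, unbounded function $\omega$ with
\[
\omega(0)=0,\qquad\omega'(0)=\delta,\qquad\omega''(0+)=-\infty,
\]
which is smooth on $(0,\infty)$ except for a corner at $1$, and has the following properties.
\begin{enumerate}
\item[\rm(i)] For all $\zeta>0$, $\ \omega(\zeta)\ge\frac\delta2\min\{\zeta,1\}$ and $\Omega_\omega(\zeta)\le6\,\omega(\zeta)(1+|\log\zeta|)$.
\item[\rm(ii)] If $0<\omega(\zeta)\le M$, $\zeta\ne1$ and $0<\ell\le\ell_0$, then $D_\omega(\zeta)\ge c_4\zeta^\beta$ and
\begin{equation}\label{key}
A\,\omega(\zeta)(1+|\log\zeta|)\,\omega'(\zeta)\le\tfrac12\ell^{1-\sigma}D_\omega(\zeta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p-1-\sigma<1$, we can fix $\iota,\beta\in(0,1)$ with $p-1-\sigma+\iota p_2\le\beta$. For $0<\delta_1\le\delta/4$, let
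\[
\omega'(\zeta)=\delta\big(1-\tfrac12\zeta^\iota\big)\quad\text{for }\zeta<1,\qquad
\omega'(\zeta)=\frac{\delta_1}{\zeta(1+\log\zeta)}\quad\text{for }\zeta>1 .
\]
The qualitative properties and the first bound in (i) are clear. For $\zeta\ge1$, integration by parts gives $\zeta\int_\zeta^\infty\omega r^{-2}\dd r\le\omega(\zeta)+\delta_1$. Therefore
\[
\Omega_\omega(\zeta)\le\delta\zeta(3+|\log\zeta|)\quad\text{for }\zeta\le1,\qquad
\Omega_\omega(\zeta)\le\delta+\delta_1+\omega(\zeta)(1+\log\zeta)\quad\text{for }\zeta\ge1 .
\]
This proves (i).

Let $\zeta<1$. By concavity,
\[
\Theta(\zeta)\ge\int_0^\zeta\big(\omega'(r)-\omega'(\zeta)\big)\dd r=\frac{\iota\delta}{2(1+\iota)}\zeta^{1+\iota},
\]
so $D_\omega(\zeta)\ge c\nu\delta^{p-1}\zeta^\beta$. The left-hand side of \eqref{key} is at most $CA\delta^2\zeta^\beta$. Hence \eqref{key} holds if
\[
CA\,\delta^{3-p}\le\nu\,\ell_0^{1-\sigma}.
\]
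If $\sigma=1$, then $p<3$, and we achieve this by taking $\delta$ small. If $\sigma>1$, we take $\delta=1$ and $\ell_0$ small.

Let $\zeta>1$. Then $\omega(2\zeta)-\omega(\zeta)\le\delta_1\le\omega(\zeta)/2$, so $D_\omega(\zeta)\ge2^{-p_2}c_0\nu\,\omega(\zeta)^{p-1}\zeta^{-\sigma}$. The left-hand side of \eqref{key} equals $A\delta_1\omega(\zeta)/\zeta$. Choose $\delta_1$ with
\[
2^{p_2+1}A\delta_1\le c_0\nu\min\{(\delta/2)^{p-2},M^{p-2}\}.
\]
Then decrease $\ell_0$ so that $\ell_0\zeta\le1$ whenever $\omega(\zeta)\le M$. Now $(\ell\zeta)^{1-\sigma}\ge1$, and \eqref{key} follows. The bound $D_\omega\ge c_4\zeta^\beta$ also holds here, since $\zeta$ ranges over a bounded interval.
\end{proof}

We shall use the following computation twice. Let $\theta$ be a smooth solution to \eqref{app}, let $\omega$ be a dilate of the modulus above, and let $a(t)\ge0$ be of class $C^1$. Suppose that the inequality
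\[
\theta(t,x)-\theta(t,y)\le\omega(|x-y|+a(t))
\]
holds up to some time, and that at that time equality holds at two points with $\xi=|x-y|>0$. Put $\zeta=\xi+a$.

A smooth function cannot touch a concave corner from below, so $\omega$ is smooth near $\zeta$. Then $\nabla\theta(x)=\nabla\theta(y)=\omega'(\zeta)(x-y)/\xi$. Moving the two points separately along $x-y$, and together in the orthogonal directions, gives $\Delta\theta(x)-\Delta\theta(y)\le2\omega''(\zeta)$. Comparing time derivatives, we obtain
\begin{equation}\label{contact}
\cL^\eta\theta(x)-\cL^\eta\theta(y)\le\big(|b(x)-b(y)|+|\dot a|\big)\,\omega'(\zeta)+2\e\,\omega''(\zeta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Uniqueness is contained in Lemma \ref{lem:app}. Let $M\ge1+2\|\theta_0\|_\infty$, and take $\omega$ from Lemma \ref{lem:mod} with $A=1+6A_0$. Define $\zeta_M$ by $\omega(\zeta_M)=2M$, and set
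\[
\ell=\min\Big\{\ell_0,\frac1{\zeta_M(1+\|\nabla\theta_0\|_\infty)}\Big\},\qquad\omega_\ell(\xi)=\omega(\xi/\ell).
\]
By concavity, $\omega_\ell(\xi)>\min\{\|\nabla\theta_0\|_\infty\xi,\,M\}$ for all $\xi>0$. We have $\Omega_{\omega_\ell}(\ell\zeta)=\Omega_\omega(\zeta)$ and $D_{\omega_\ell}(\ell\zeta)=\ell^{-\sigma}D_\omega(\zeta)$. So Lemma \ref{lem:mod} gives
\begin{equation}\label{big}
A_0\Omega_{\omega_\ell}(\xi)\,\omega_\ell'(\xi)\le\tfrac12D_{\omega_\ell}(\xi)\qquad\text{if }0<\omega_\ell(\xi)\le M,\ \xi\neq\ell .
\end{equation}
Given $\e\in(0,1)$, choose $\eta<\min\{\e,\ell\}$ so small that $\eta^2\le\omega_\ell(\eta)$ and
\begin{equation}\label{small}
A_0\Omega_{\omega_\ell}(\xi)\,\omega_\ell'(\xi)+2\e\,\omega_\ell''(\xi)<0\qquad\text{for }0<\xi\le\eta .
\end{equation}
This is possible because $\omega''(0+)=-\infty$.

We claim that the solution to \eqref{app} satisfies $\theta(t,x)-\theta(t,y)<\omega_\ell(|x-y|)$ for all $x\ne y$ and all $t$. This holds at $t=0$. It cannot fail where $\omega_\ell>M$, by the maximum principle. It cannot first fail on the diagonal either: since $\omega''(0+)=-\infty$, a smooth function with modulus $\omega_\ell$ has $\|\nabla\theta\|_\infty<\omega_\ell'(0)$.

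Hence, if the claim were false, there would be a first contact at two points with $\xi>0$ and $\omega_\ell(\xi)\le M$. We use \eqref{contact} with $a=0$, together with Lemmas \ref{lem:R} and \ref{lem:diss}. If $\xi\le\eta$, we contradict \eqref{small}. If $\xi>\eta$, we contradict \eqref{big}.

So the approximate solutions are global, and $\|\nabla\theta\|_\infty\le1/\ell$. Lemma \ref{lem:app} gives existence and \eqref{lip}.

\smallskip
Suppose now that the statement holds for the Burgers equation with some $\sigma<\max\{1,p-2\}$. For $j\in\mathbb N$, let $A_j=1$ if $\sigma<1$, and let $A_j=1/j$ otherwise. Let $\theta_j$ be the solution with datum $A_j\sin(jx)$. By uniqueness it is $2\pi/j$-periodic. The function
\[
v_j(t,x)=A_j^{-1}\theta_j\big(t/(jA_j),\,x/j\big)
\]
solves \eqref{sqg} with datum $\sin x$ and with $\nu$ replaced by $\nu A_j^{p-3}j^{\sigma-1}$. In both cases this coefficient tends to zero. Since $jA_j\ge1$, estimate \eqref{lip} gives $|\partial_xv_j|\le2c$, and $v_j$ has mean zero.

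As in Lemma \ref{lem:app}, a subsequence converges to a global Lipschitz solution of $\partial_tv+v\,\partial_xv=0$ with datum $\sin x$. This is impossible, because its characteristics cross.
\end{proof}

\section{Proof of the critical smoothing}

We use a modulus which is positive at the origin and closes in finite time, a device due to Kiselev \cite{Kis}. Such a modulus gives no control on the velocity, since the first integral in Lemma \ref{lem:R}(ii) diverges. Theorem \ref{thm:cont} supplies that control.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $M\ge1+2\|\theta_0\|_\infty$, and assume first that $\theta_0$ is Lipschitz. By Lemma \ref{lem:R}(i), Theorem \ref{thm:cont}(i) applies with $\mu=1$ to $\theta(\lambda t,\lambda x)$ for every $\lambda>0$. Hence
\begin{equation}\label{hold}
|\theta(t,x)-\theta(t,y)|\le H\big(|x-y|/t\big)^\alpha\qquad\text{for all }t>0\text{ and }x,y\in\R^n,
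\end{equation}
with $H$ and $\alpha$ independent of $\nabla\theta_0$.

Take $\omega$ from Lemma \ref{lem:mod} with $A=1+A_0(12+2/\alpha)$, and let $\omega(\zeta_M)=2M$. Fix $t_1$ with $Ht_1^{-\alpha}\le\delta/2$, and let $a$ solve
\[
\dot a=-\tfrac14c_4a^\beta,\qquad a(t_1)=\zeta_M .
\]
Since $\beta<1$, the function $a$ reaches zero at a finite time $t_2$, which does not depend on $\nabla\theta_0$.

Let $\theta^\e$ be the approximate solutions of Section \ref{sec:gwp}. They converge uniformly on $[0,t_2]$ and have a common Lipschitz constant $L$. By interpolation and \eqref{hold}, for small $\e$ they have the modulus $\delta r^\alpha$ on $[t_1,t_2]$. Fix $t'\in(t_1,t_2)$. We claim that, for small $\e$,
\begin{equation}\label{claim}
\theta^\e(t,x)-\theta^\e(t,y)<\omega\big(|x-y|+a(t)\big)\qquad\text{for }t_1\le t\le t' .
\end{equation}

This holds at $t_1$, since $\omega(a(t_1))=2M$. Suppose that there is a first contact, and put $\xi=|x-y|$ and $\zeta=\xi+a$. Then
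\[
0<\omega(a(t'))\le\omega(\zeta)\le\min\{M,L\xi\}.
\]
Since $\eta<\e$, for small $\e$ we have $\eta\le\xi$ and $\eta^2\le\omega(\zeta)$. So Lemma \ref{lem:diss} applies.

At the contact time, $\theta^\e$ has the concave modulus $\tilde\omega(r)=\min\{\omega(r+a),\,\delta r^\alpha\}$. This satisfies $\tilde\omega(r)\le2\omega(\max\{r,\zeta\})$. The function $\Omega_{\tilde\omega}$ is nondecreasing. Splitting its first integral at $r_*=\min\{\zeta,1\}^{1/\alpha}$ and using Lemma \ref{lem:mod}(i), we find
\[
\Omega_{\tilde\omega}(\xi)\le\Omega_{\tilde\omega}(\zeta)\le\frac\delta\alpha\min\{\zeta,1\}+2\omega(\zeta)\log\frac\zeta{r_*}+2\Omega_\omega(\zeta)
\le\Big(12+\frac2\alpha\Big)\omega(\zeta)(1+|\log\zeta|).
\]
By Lemma \ref{lem:R}(ii) and \eqref{key} with $\sigma=1$, it follows that $|b(x)-b(y)|\,\omega'(\zeta)\le\frac12D_\omega(\zeta)$. Since $\omega'\le1$, we also have $|\dot a|\,\omega'(\zeta)\le\frac14c_4\zeta^\beta\le\frac14D_\omega(\zeta)$. Now \eqref{contact} gives $D_\omega(\zeta)\le\frac34D_\omega(\zeta)$. This contradiction proves \eqref{claim}.

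Letting $\e\to0$ and then $t'\to t_2$, we get $\|\nabla\theta(t_2)\|_\infty\le\delta\le1$. No constant in the argument depends on the period. We may therefore apply it to $\theta(\lambda t,\lambda x)$ for every $\lambda>0$. This gives \eqref{smooth} with $c=t_2$.

Finally, let $\theta_0\in L^\infty$, and let $\theta_j$ be the solutions with mollified data. They are uniformly bounded and satisfy \eqref{smooth}. By the energy identity they are bounded in $L^p(0,1;W^{s,p})$. As in Lemma \ref{lem:app}, a subsequence converges locally uniformly in $\{t>0\}$ to a solution $\theta$ which satisfies \eqref{smooth}. For smooth $\psi$ and $t\le1$, the weak formulation and H\"older's inequality give
\[
\Big|\int_{\T^n}\big(\theta_j(t)-\theta_j(0)\big)\psi\dd x\Big|\le C_\psi\,t^{1/p}.
\]
So $\theta(t)\rightharpoonup\theta_0$ in $L^2$ as $t\to0$. Since $\|\theta(t)\|_2\le\|\theta_0\|_2$, the convergence is strong.
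\end{proof}

\end{document}
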